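\documentclass[amsmath,amssymb,prl]{revtex4}
\begin{document}

\title{The conductance cumulants of the Gaussian Anderson chain form an infinite hierarchy and are anomalous at every rational wavenumber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All cumulants of the logarithm of the conductance in the one-dimensional Anderson model are expanded in the disorder strength $\eta$, with controlled remainders. For Gaussian disorder the cumulants of orders $2m-1$ and $2m$ per unit length are of exact order $\eta^{4m-2}$, except at finitely many energies for each $m$. Away from the band centre, single-parameter scaling first fails at order $\eta^6$, with a coefficient given in closed form. At the energies $E=2\cos(\pi p/r)$, $r\geq3$, the first $2r$ cumulants have an anomaly, whose amplitude and line shape are obtained for all $r$. Its order is $\eta^{2r-2}$ for generic disorder and $\eta^{4r-6}$ for Gaussian disorder. The amplitude is proved to be non-zero at every such energy for Gaussian, box and symmetric binary disorder.
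\end{abstract}

\maketitle

The scaling theory of localization \cite{AALR} asserts that the conductance $g$ of a disordered sample is governed by one parameter. In one dimension $g$ does not self-average, so the assertion concerns its distribution \cite{ATAF,CRS}. For a chain of $N$ sites, much longer than the localization length $1/\gamma$, the $n$th cumulant of $-\ln g$ grows as $c_nN$, with $c_1=2\gamma$. Single-parameter scaling (SPS) is the statement
\begin{equation}\label{sps}
c_2=2c_1\ ,\qquad c_n=0\quad(n\geq3)\ ,
\end{equation}
first obtained for weak scattering in the random phase approximation (RPA).

Heinrichs \cite{H} tested (\ref{sps}) for Gaussian site energies of variance $\eta^2$, working to order $\eta^4$. He found that the higher cumulants vanish to this order and that $c_2=12\gamma^2$, and inferred a two-parameter scaling. Schrader, Schulz-Baldes and Sedrakyan \cite{SSS} proved instead that $c_2=2c_1$ at order $\eta^2$, away from special energies. They computed $c_1$ and $c_2$ to fourth order, where the equality generically fails. Schomerus and Titov obtained the higher cumulants for continuum white noise \cite{ST1} and at the band centre \cite{ST2}, where they are of order $\eta^2$. Texier \cite{T1,T2} studied their generating function for continuum L\'evy noise. These works leave open the size of the general cumulant of the lattice model inside the band.

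A related question concerns special energies. Kappus and Wegner \cite{KW} explained the anomaly of $\gamma$ at $E=0$. Derrida and Gardner \cite{DG} found another at $E=1$ and conjectured one at every $E=2\cos(\pi p/r)$. Bovier and Klein \cite{BK} showed that the formal expansion of the invariant measure is singular at all these energies and derived a modified expansion, with an anomaly at order $r-2$. Campanino and Klein \cite{CK} made such expansions rigorous, including that of $\gamma$. Similar hierarchies were found in eigenfunction statistics \cite{KY} and for Cauchy disorder \cite{TS}. We know of no formula for the anomaly of $\gamma$ or of the higher $c_n$ at general $r$ for disorder with finite moments. Nor do we know of a proof that it is non-zero for all $r$ in the Gaussian case, where its generic leading term vanishes.

This paper answers both questions. The cumulants are given by (\ref{general}), (\ref{gauss}) and (\ref{six}). The anomalies are given by (\ref{anomaly}), with the amplitudes (\ref{aa}), (\ref{ab}) and (\ref{ac}). We first show that formal eigenvalues of a transfer operator are true asymptotic expansions, by making Le Page's contraction argument \cite{BL,SSS} uniform in the disorder. We then write the operator in terms of $sl_2$ generators, as in \cite{T2,CTT}, and bring it to a Birkhoff normal form.

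The model is
\begin{equation}\label{model}
\varphi_{n+1}+\varphi_{n-1}+\varepsilon_n\varphi_n=E\varphi_n\ ,\qquad E=2\cos k\ ,\quad 0<k<\pi\ ,\quad k\neq\pi/2\ ,
\end{equation}
with $\varepsilon_n=0$ outside $1\leq n\leq N$. Inside, the variables $\varepsilon_n/\eta$ are independent and have a fixed common law with all moments finite. Its cumulants are $\kappa_1=0$, $\kappa_2=1$, $\kappa_3,\dots$. No density is assumed. We put
\[
\lambda=\frac{\eta}{2\sin k}\ ,\qquad \nu_n=\frac{\varepsilon_n}{2\sin k}\ ,\qquad \omega=e^{2ik}\ ,
\]
and treat $\lambda$ and $k$ as independent variables, with $\lambda$ small. Adding one site at a time gives the standard recursion for the reflection amplitude and for the transmission coefficient $g$ (see \cite{H}):
\begin{equation}\label{rec}
R_n=\phi_{\nu_n}(\omega R_{n-1})\ ,\quad R_0=0\ ,\qquad \frac1g=|J_N|^2\ ,\quad J_N=\prod_{n=1}^N\chi_{\nu_n}(\omega R_{n-1})\ ,
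\end{equation}
where $\chi_\nu(w)=1-i\nu(1+w)$ and $\phi_\nu(w)=[w+i\nu(1+w)]/\chi_\nu(w)$.

Write $R_N(z)$ and $J_N(z)$ for the result of starting from any point $R_0=z$ of the closed unit disc. The maps in (\ref{rec}) are M\"obius automorphisms of the disc. Hence $J_N(z)=\mu_0+\mu_1z$ with $|\mu_0|^2-|\mu_1|^2=1$, and with $M_N=|\mu_0|+|\mu_1|$,
\begin{equation}\label{mob}
M_N^{-1}\leq|J_N(z)|\leq M_N\ ,\qquad |R_N(z)-R_N(z')|=\frac{|z-z'|}{|J_N(z)J_N(z')|}\ .
\end{equation}
The transfer operator $\mathcal T_sf(z)=\langle|J_1(z)|^{2s}f(R_1(z))\rangle$ satisfies $\mathcal T_s^Nf=\langle|J_N|^{2s}f\circ R_N\rangle$. In particular $\langle g^{-s}\rangle=\mathcal T_s^N1(0)$.

The operator also acts on functions on the unit circle, where we use the basis $e_l=w^l$, $l\in\mathbb Z$. The maps $f\mapsto|\chi_\nu|^{2s}f\circ\phi_\nu$ form a one-parameter group in $\nu$. Its generator is $i[(1+w)^2\partial_w-s(w-w^{-1})]=iY$, where
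\begin{equation}\label{Y}
Y=P+2H+Q\ ,\qquad Pe_l=(l-s)e_{l+1}\ ,\quad He_l=le_l\ ,\quad Qe_l=(l+s)e_{l-1}\ .
\end{equation}
These operators obey
\begin{equation}\label{comm}
[H,P]=P\ ,\quad[H,Q]=-Q\ ,\quad[Q,P]=2H\ ,\qquad QP=H(H+1)-C\ ,\quad C=s(s+1)\ .
\end{equation}
Averaging over $\nu$ gives
\begin{equation}\label{K}
\mathcal T_s\sim\Omega\,e^K\ ,\qquad\Omega=\omega^H\ ,\qquad K=\sum_{j\geq2}\frac{\kappa_j}{j!}(i\lambda Y)^j\ .
\end{equation}
The meaning of (\ref{K}) is that, on a trigonometric polynomial, dropping the powers $\lambda^j$ with $j\geq L$ leaves an error $O(\lambda^L)$ in the function and its first derivative, uniformly for bounded $s$. This follows from Taylor's formula, whose remainder grows at most polynomially in $\nu$. We shall also need
\begin{equation}\label{D}
D\equiv Y^2+2C=P^2+P(4H+2)+6H^2+Q(4H-2)+Q^2\ .
\end{equation}

We begin with the estimates which justify the expansions. Their constants are independent of $\lambda$, and uniform for $k$ in a compact subset of $(0,\pi)\setminus\{\pi/2\}$. The vector $De_0$ contains only $e_{\pm1}$ and $e_{\pm2}$, and $\omega^2\neq1$. We can therefore solve $(\Omega-1)f_2=\frac12\Omega De_0$, and $f=1+\lambda^2f_2$ satisfies
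\begin{equation}\label{first}
\mathcal T_sf=(1+\lambda^2C)f+O(\lambda^3)\ .
\end{equation}
For fixed real $s$ the operator preserves positivity, and $f$ may be taken real. Iteration of (\ref{first}) then gives
\begin{equation}\label{mom}
\langle|J_N(z)|^{2s}\rangle\leq2\exp\{N[\lambda^2s(s+1)+O(\lambda^3)]\}
\end{equation}
on the circle. The bound extends to the disc because $|J_N|^{2s}$ is subharmonic.

Let $[f]=\sup|f(z)-f(z')|/|z-z'|^{1/2}$ on the disc, and use the norm $\|f\|=\sup|f|+[f]$. By (\ref{mob}), the Schwarz inequality and (\ref{mom}) at $s=-\frac12$,
\[
[\mathcal T_0^Nf]\leq2e^{-\lambda^2N/5}[f]\ .
\]
Since $\mathcal T_0$ is an averaging operator, it follows that $\mathcal T_0^N$ converges to a projection $\mathcal P_0$ of norm one on the constants, with $\|\mathcal T_0^N-\mathcal P_0\|\leq5e^{-\lambda^2N/5}$. For $N=n_0\equiv\lceil15/\lambda^2\rceil$ this is less than $\frac14$. The resolvent $(\mu-\mathcal T_0^{n_0})^{-1}$ is thus bounded by an absolute constant in the region $|\mu|\geq\frac12$, $|\mu-1|\geq\frac14$.

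For complex $|s|\leq1$, (\ref{mob}) bounds the norm of $f\mapsto|J_N|^{2s}f\circ R_N$ by a constant times a fixed power of $M_N$. Since $M_N\leq|J_N(1)|+|J_N(-1)|$, (\ref{mom}) shows that $\|\mathcal T_s^N\|$ is bounded for $N\leq n_0$. The dependence on $s$ is analytic, so Cauchy's estimate gives $\|\mathcal T_s^{n_0}-\mathcal T_0^{n_0}\|=O(|s|)$. The resolvent therefore stays bounded in the same region for $|s|\leq s_0$, with $s_0>0$ independent of $\lambda$.

Integrating the resolvent round $|\mu-1|=\frac14$ gives a rank-one spectral projection $\mathcal P_s$, analytic in $s$. We decrease $s_0$ so that $\|\mathcal P_s-\mathcal P_0\|\leq\frac14$. Integrating round $|\mu|=\frac12$ gives $\|\mathcal T_s^{qn_0}(1-\mathcal P_s)\|=O(2^{-q})$. As $\mathcal T_s$ commutes with $\mathcal P_s$, we have $\mathcal T_s\mathcal P_s=e^{\Lambda(s)}\mathcal P_s$, where $\Lambda$ is analytic, $\Lambda(0)=0$ and $|e^{n_0\Lambda}-1|\leq\frac14$. Thus $\Lambda=O(\lambda^2)$ and
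\begin{equation}\label{quasi}
\langle g^{-s}\rangle=e^{N\Lambda(s)}\left[h(s)+O\big((2/3)^{N/n_0}\big)\right]\ ,\qquad|h(s)-1|\leq\tfrac14\ ,\quad|s|\leq s_0\ ,
\end{equation}
with $h(s)=\mathcal P_s1(0)$. Once $\lambda^2N$ exceeds a fixed constant, we may take logarithms and differentiate. The $n$th cumulant is then
\begin{equation}\label{cum}
\langle\!\langle(-\ln g)^n\rangle\!\rangle=c_nN+O(1)\ ,\qquad c_n=\Lambda^{(n)}(0)\ ,
\end{equation}
with a remainder bounded uniformly in $N$ and $\lambda$.

The same construction works on the circle. It gives the same $\Lambda$, because the eigenfunction $\mathcal P_s1$ has a non-zero restriction there. Suppose that $f=1+O(\lambda)$ and $\mathcal T_sf=\mu f+O(\lambda^L)$ in norm on the circle. Applying $\mathcal P_s$ gives $e^\Lambda=\mu+O(\lambda^L)$. We have proved the following principle. \emph{If $\Omega e^K$ has a formal eigenvector $e_0+O(\lambda)$ whose coefficients are trigonometric polynomials, polynomial in $s$, then its formal eigenvalue is an asymptotic expansion of $e^{\Lambda(s)}$, uniformly for $|s|\leq s_0$.} By Cauchy's formula the expansion may be differentiated at $s=0$ any number of times.

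We now construct such eigenvectors. Consider polynomials in abstract generators $P,H,Q$ with the commutators (\ref{comm}), so that $C=H(H+1)-QP$ is central and of degree two. An element $A$ has \emph{harmonic} $l$ if $[H,A]=lA$. By (\ref{comm}), an element of harmonic $l$ and degree at most $j$ is $P^l$ (or $Q^{-l}$ if $l<0$) times a polynomial in $H$ and $C$ of degree at most $j-|l|$. The commutator of elements of degrees $j$ and $j'$ has degree at most $j+j'-1$.

Choose a set of harmonics to be kept. It is $\{0\}$ when $k/\pi$ is irrational, and $r\mathbb Z$ when we study the neighbourhood of $\pi p/r$. We seek series $Z=\sum_{j\geq2}\lambda^jZ_j$, with kept harmonics only, and $W=\sum_{j\geq2}\lambda^jW_j$, with none, such that
\begin{equation}\label{nf}
\Omega e^Ke^W=e^W\Omega e^Z\ ,\qquad\text{that is,}\qquad e^Ke^W=e^{W'}e^Z\ ,\quad W'=\Omega^{-1}W\Omega\ .
\end{equation}
By the Baker--Campbell--Hausdorff formula, the order $\lambda^j$ of this equation is
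\[
Z_j+W'_j-W_j=K_j+\text{commutators of terms of lower order}\ .
\]
On harmonic $l$ we have $W'_j-W_j=(\omega^{-l}-1)W_j$, so the equation determines $Z_j$ and $W_j$. Their coefficients are rational in $\omega$, with poles only where $\omega^l=1$ for a harmonic $l$ that is not kept. Induction on $j$ gives the basic counting rule:
\begin{equation}\label{count}
\text{a term of $Z_j$ or $W_j$ containing $q$ factors of $K$ has degree at most $j-q+1$.}
\end{equation}
The terms of $Z$ with $q=1$ are the kept part of $K$. For Gaussian disorder $K=-\lambda^2Y^2/2$, so only even orders occur, and $Z_{2q}$ and $W_{2q}$ have degree at most $q+1$.

Let $k/\pi$ be irrational. Then $Z$ is a function of $H$ and $C$, and $e^We_0$ is a formal eigenvector. Therefore
\begin{equation}\label{reg}
\Lambda(s)\sim Z|_{H=0}=\sum_{j\geq2}\lambda^j\Lambda_j(C;k)\ ,
\end{equation}
where the $\Lambda_j$ are polynomials in $C$. We call (\ref{reg}) the regular series. Its dependence on $C$ alone expresses the known symmetry $s\to-1-s$ \cite{V,T2}.

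By (\ref{count}), the power $C^m$ first appears at order $\lambda^{2m}$, and there only through $q=1$. The harmonic-zero part of $(iY)^{2m}$ contains $\binom{2m}{m}C^m$. Moreover $C^m=s^{2m}+ms^{2m-1}+\dots$, and lower powers of $C$ contain neither of these two monomials. Hence, for every $m\geq1$,
\begin{equation}\label{general}
c_{2m},\ 2c_{2m-1}=\binom{2m}{m}\kappa_{2m}\lambda^{2m}+O(\lambda^{2m+1})\ .
\end{equation}
For Gaussian disorder the leading term vanishes when $m\geq2$. In that case $C^m$ requires $q+1\geq2m$, and so
\begin{equation}\label{gauss}
c_{2m},\ 2c_{2m-1}=(2m)!\,A_m(k)\,\lambda^{4m-2}+O(\lambda^{4m})\ .
\end{equation}
Here $A_m$ is the coefficient of $C^m$ in $\Lambda_{4m-2}$. It is a rational function of $\omega$ with rational coefficients, and $A_1=1$. We compute $A_2$ next, and prove further on that no $A_m$ vanishes identically.

For $A_2$ it is convenient to use a Cayley transform, as is done for the kicked rotor \cite{FGP}. Put $B=K-\Lambda$, so that the formal eigenvector obeys $\Omega e^Bf=f$. Set $u=\frac12(1+e^B)f$ and $V=2\tanh(B/2)=B-B^3/12+\dots$. The eigenvalue equation becomes $(Vu)_0=0$ and $u_l=G_l(Vu)_l$ for $l\neq0$, where
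\[
G_l=\frac{1+\omega^l}{2(1-\omega^l)}=\frac i2\cot lk\ .
\]
With $G_0=0$ this gives $(V+VGV+VGVGV+\dots)_{00}=0$. In the Gaussian case $B=-\lambda^2D/2-(\Lambda-\lambda^2C)$ and $D_{00}=0$. Also $(DGD)_{00}=0$, since $D_{0l}D_{l0}$ is even in $l$ and $G_l$ is odd. What remains is
\[
\Lambda-\lambda^2C=\frac{\lambda^6}{32}\sum_{l,l'\neq0}w_{l,l'}\left(\cot lk\,\cot l'k+\frac13\right)+O(\lambda^8)\ ,\qquad w_{l,l'}=D_{0l'}D_{l'l}D_{l0}\ .
\]
By (\ref{D}), $w_{-l,-l'}=w_{l,l'}$, and the non-zero weights with $l>0$ are
\[
w_{1,1}=-24C\ ,\quad w_{1,-1}=-4C^2\ ,\quad w_{1,2}=w_{2,1}=12C(C-2)\ ,\quad w_{2,2}=24C(C-2)\ .
\]
Using $2\cot k\cot2k=\cot^2k-1$, we obtain
\begin{equation}\label{six}
\begin{split}
\Lambda&=\lambda^2C+\lambda^6\left[A_2C^2-(1+3\cot^2k+3\cot^22k)\,C\right]+O(\lambda^8)\ ,\\
A_2&=\tfrac16+\cot^2k+\tfrac32\cot^22k\ .
\end{split}
\end{equation}
As a check, at $s=1$ the series reads $2\lambda^2-(\frac43+2\cot^2k)\lambda^6$. This is the expansion of the root of $2\sinh\Lambda-E^2\tanh(\Lambda/2)=\eta^2$, the exact equation for the growth rate of $\langle\varphi_n^2\rangle$.

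We turn to the energies near $k_0=\pi p/r$, with $p$ and $r$ coprime and $r\geq3$. We keep the harmonics $r\mathbb Z$, so that every $Z_j$ and $W_j$ is regular at $k_0$. Write $Z=Z_{00}+z+X$, where $z$ is diagonal and $X$ collects the non-zero harmonics. By (\ref{D}), $z_l=-3l^2\lambda^2+O(\lambda^3)$, and $z_0=0$. A harmonic $l$ requires degree at least $|l|$. So (\ref{count}) gives $X=\lambda^dX_d+O(\lambda^{d+1})$, identically in $k$, in each of three cases:
\begin{equation}\label{cases}
\text{(a) any law, }d=r\ ;\qquad\text{(b) }\kappa_r=0,\ d=r+1\ ;\qquad\text{(c) Gaussian law, }d=2r-2\ .
\end{equation}
In each case the harmonics $|l|\geq2r$ of $X$ are $O(\lambda^{d+2})$. By (\ref{comm}), $(Q^rP^r)_{00}=(P^rQ^r)_{00}=(-1)^r\Pi_r$, where
\begin{equation}\label{Pi}
\Pi_r=\prod_{l=0}^{r-1}[C-l(l+1)]=s(s+r)\prod_{l=1}^{r-1}(s^2-l^2)\ .
\end{equation}
We shall show that at $k=k_0$, for a number $a$ independent of $s$,
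\begin{equation}\label{adef}
(X_d)_{0,r}(X_d)_{r,0}=a^2\,\Pi_r\ ,\qquad(X_d)_{0,-r}(X_d)_{-r,0}=\bar a^2\,\Pi_r\ .
\end{equation}

In case (a) only $q=1$ contributes. Thus $X_r=i^r\kappa_r(P^r+Q^r)/r!$, and (\ref{adef}) holds with
\begin{equation}\label{aa}
a=\kappa_r/r!\ .
\end{equation}

In case (b) the terms with $q=1$ and $q=2$ contribute. The two highest harmonics of $Y^j$ are $P^j$ and $jP^{j-1}(2H+j-1)$. The two lowest are $Q^j$ and $jQ^{j-1}(2H-j+1)$. The part of $X_{r+1}$ with $q=1$ is therefore
\[
\frac{i^{r+1}\kappa_{r+1}}{r!}\left[P^r(2H+r)+Q^r(2H-r)\right]\ .
\]
Denote harmonics by superscripts. To first order in $K$, (\ref{nf}) gives $W^{(l)}=(G_l-\frac12)K^{(l)}$ for $l\notin r\mathbb Z$. The second-order part of $Z$ is the kept part of $\frac12[K,W]$, because $[W',Z]$ has no kept harmonic. Its harmonic $\pm r$ is
\[
\frac12\sum_{l\notin r\mathbb Z}G_l\,[K^{(\pm r-l)},K^{(l)}]\ ,
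\]
the constant $-\frac12$ having cancelled under $l\to\pm r-l$. At order $\lambda^{r+1}$, one factor is the extreme harmonic of some $K_j$ and the other is the next-to-extreme harmonic of $K_{r+1-j}$. The two orderings contribute equally, since $G_{\pm r-l}=-G_l$ at $k_0$. Using $[H,P^j]=jP^j$ and $[H,Q^j]=-jQ^j$, we find that the part with $q=2$ is $-i^r\Sigma_r(P^r+Q^r)$, with $\Sigma_r$ as below. Hence (\ref{adef}) holds with
\begin{equation}\label{ab}
a=\frac{i\kappa_{r+1}}{(r-1)!}-\Sigma_r\ ,\qquad\Sigma_r=\sum_{j=2}^{r-1}\frac{\kappa_j\kappa_{r+1-j}\cot jk_0}{(j-1)!\,(r-j)!}\ .
\end{equation}

In case (c), $X_d$ has degree at most $r$, so $X_d=\rho_+P^r+\rho_-Q^r$ with numbers $\rho_\pm$. Each of its terms has $r-1$ factors of $K$, and we sum them by passing to a classical map. For a series $A=\sum_{q\geq1}\lambda^{2q}A_{(q)}$ with $\deg A_{(q)}\leq q+1$, take the part of degree $q+1$ of each $A_{(q)}$, replace $P,H,Q$ by the commuting monomials $\alpha^2,\alpha\beta,\beta^2$, and sum over $q$. Call the result $A^{\rm cl}$. By (\ref{comm}), this operation turns commutators into the Poisson bracket
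\[
\{f,f'\}=\tfrac12(\partial_\beta f\,\partial_\alpha f'-\partial_\alpha f\,\partial_\beta f')\ .
\]
Thus $A\mapsto\hat A=\{A^{\rm cl},\cdot\}$ is a Lie algebra homomorphism into the derivations of power series in $\alpha,\beta$. Conjugation by $\Omega$ corresponds to conjugation by the substitution $\hat\Omega$: $\alpha\to\zeta\alpha$, $\beta\to\beta/\zeta$, where $\zeta=e^{ik_0}$. Equation (\ref{nf}) is a relation between commutators and so carries over. The ring automorphisms $\mathcal F=\hat\Omega e^{\hat K}$ and $\mathcal N=\hat\Omega e^{\hat Z}$ therefore satisfy $\mathcal Fe^{\hat W}=e^{\hat W}\mathcal N$.

With $\psi=\alpha+\beta$ we have $K^{\rm cl}=-\psi^4/2$. Hence $e^{\hat K}$ sends $\alpha$ to $\alpha-\psi^3$ and $\beta$ to $\beta+\psi^3$, and
\[
(\mathcal F+\mathcal F^{-1}-2\cos k_0)\,\psi=-2i\sin k_0\,\psi^3\ .
\]
The odd series $y=e^{-\hat W}\psi=\alpha+\beta+\dots$ then obeys
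\begin{equation}\label{cubic}
(\mathcal N+\mathcal N^{-1}-2\cos k_0)\,y=-2i\sin k_0\,y^3\ .
\end{equation}
Up to degree $2r$, $Z^{\rm cl}$ is $\rho_+\alpha^{2r}+\rho_-\beta^{2r}$ plus a polynomial in $\alpha\beta$ beginning with $(\alpha\beta)^2$. Since $\zeta^{2r}=1$, it follows that at $\beta=0$, up to degree $2r-1$,
\[
\mathcal N^{\pm1}\alpha=\zeta^{\pm1}\alpha\ ,\qquad\mathcal N^{\pm1}\beta=\mp r\rho_+\zeta^{\mp1}\alpha^{2r-1}\ .
\]
Put $y(\alpha,0)=\sum_l(i/2)^ly_l\,\alpha^{2l+1}$, with $y_0=1$. The coefficients of $\alpha^{2l+1}$ in (\ref{cubic}) give
\begin{equation}\label{yl}
y_l=\frac{\sin k_0}{\sin lk_0\,\sin(l+1)k_0}\sum_{l_1+l_2+l_3=l-1}y_{l_1}y_{l_2}y_{l_3}\ ,\qquad1\leq l\leq r-2\ .
\end{equation}
In the coefficient of $\alpha^{2r-1}$ the unknown $y_{r-1}$ drops out, and the left side equals $2ir\rho_+\sin k_0$. This determines $\rho_+$. Setting $\alpha=0$ instead gives the same equations for $\rho_-$. We find $\rho_\pm=i^ra$, so that (\ref{adef}) holds with the real number
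\begin{equation}\label{ac}
a=\frac1{2^{r-2}\,r}\sum_{l_1+l_2+l_3=r-2}y_{l_1}y_{l_2}y_{l_3}\ .
\end{equation}
For $k_0=\pi/3$ this is $1/\sqrt3$, in agreement with (\ref{ab}). For $k_0=\pi/4$ it is $3/4$.

\emph{The amplitude (\ref{ac}) never vanishes.} For $p=1$ all the sines in (\ref{yl}) are positive, so $a>0$. For general $p$, the prefactor in (\ref{yl}) equals $-2i(G_l-G_{l+1})$. Hence $i^ra$ is the value at $\omega=e^{2\pi ip/r}$ of a rational function with rational coefficients, which does not depend on $p$. Its denominator is a product of factors $1-\omega^l$ with $0<l<r$. The cyclotomic polynomial is irreducible over $\mathbb Q$. If the numerator vanished at one primitive $r$th root of unity it would therefore vanish at all of them, including the one with $p=1$.

It remains to find the formal eigenvalue $e^{Z_{00}}(1+\sigma)$ of $\Omega e^Z$ on the span of the $e_l$ with $l\in r\mathbb Z$. Write $\Omega e^{z+X}=\Omega e^z+F$. The coefficients of $F$ are regular at $k_0$, with $F=\lambda^d\Omega X_d+O(\lambda^{d+1})$ and $F_{00}=O(\lambda^{2d})$. An eigenvector with $f_0=1$ satisfies
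\[
\sigma=(Ff)_0\ ,\qquad(1+\sigma-\omega^le^{z_l})f_l=(Ff)_l\quad(l\neq0)\ .
\]
Iteration from $f=e_0$ gives
\begin{equation}\label{second}
\sigma=F_{00}+\sum_{l=\pm r}\frac{F_{0l}F_{l0}}{1-\omega^le^{z_l}}+\dots\ .
\end{equation}
We use this in two ways. In both, the iteration converges as a formal series, with finitely many $l$ at each order, and our principle applies to the eigenvector $e^Wf$.

First fix an irrational $k/\pi$. The denominators have non-zero constant terms, each iteration gains a factor $\lambda^d$, and the terms omitted in (\ref{second}) are $O(\lambda^{2d+3})$. By uniqueness of asymptotic expansions, $Z_{00}+\ln(1+\sigma)$ is the regular series. Since $\sigma=O(\lambda^{2d})$, the rational functions $\Lambda_j$ with $j<2d$ are the coefficients of $Z_{00}$. In particular they are regular at $k_0$. Furthermore,
\[
\frac1{1-\omega^le^{z_l}}=\frac1{1-\omega^l}-\frac{3l^2\omega^l\lambda^2}{(1-\omega^l)^2}+O(\lambda^3)\ ,\qquad1-\omega^l\simeq-2il(k-k_0)\ .
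\]
In the Gaussian case $2d+2=4r-2$, so (\ref{adef}) shows that $\Lambda_{4r-2}$ has the double pole $\frac32a^2\Pi_r/(k-k_0)^2$. Taking the coefficient of $C^r$ gives
\begin{equation}\label{pole}
A_r(k)=\frac{3a^2}{2(k-k_0)^2}+O\big(|k-k_0|^{-1}\big)\ ,\qquad a\neq0\ .
\end{equation}
Together with (\ref{six}), this proves that no $A_m$ is identically zero. Each $A_m$ thus has finitely many zeros, and they lie at algebraic values of $E$.

Next take $k=k_0+x\lambda^2$, with $x$ real and bounded. The denominators are now $\lambda^2(3l^2-2ixl)+O(\lambda^3)$. Each iteration gains $\lambda^{d-2}$, and since $d\geq3$ the omitted terms are $O(\lambda^{2d-1})$. Inserting (\ref{adef}) in (\ref{second}), we obtain in each of the cases (\ref{cases})
\begin{equation}\label{anomaly}
\Lambda(s)=\sum_{j=2}^{2d-2}\lambda^j\Lambda_j(C;k)+\frac2r\,\mathrm{Re}\!\left(\frac{a^2}{3r-2ix}\right)\Pi_r\,\lambda^{2d-2}+O(\lambda^{2d-1})\ ,
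\end{equation}
uniformly for $|s|\leq s_0$ and bounded $x$. At $x=0$ this also extends (\ref{general}) and (\ref{gauss}) to every rational $k/\pi$ with denominator $r\geq m+2$. Likewise it extends (\ref{six}) to all $E\neq0,\pm1$ in the band.

We now discuss these results, beginning with the distribution itself. By (\ref{first}) and (\ref{cum}), the variance of $\ln g$ is asymptotic to $4\gamma N$ when $\lambda\to0$ and $\lambda^2N\to\infty$, in whatever relation. The higher cumulants are $O(\lambda^2N)$, so the centre of the distribution is the one-parameter log-normal law. The value $c_2=12\gamma^2$ of Ref.~\cite{H} is therefore incorrect. It comes from replacing $R_{n-1}$ by $R_n$ in the recursion and expanding in $R_n$. Stationarity equates only the laws of these two variables, and $|R_n|$ is close to one in the localized regime.

The other conclusion of Ref.~\cite{H}, that the higher cumulants vanish to fourth order for Gaussian disorder, is true for the rates $c_n$ when $E\neq0$. Equations (\ref{gauss}) and (\ref{pole}) sharpen it to the exact order. For each $m$, the rates $c_{2m-1}$ and $c_{2m}$ are of order precisely $\eta^{4m-2}$ at all but finitely many energies. At a transcendental energy this holds for all $m$ together. For $E\neq0,\pm1$ the first violation of (\ref{sps}) is
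\begin{equation}\label{viol}
c_2-2c_1=2A_2\lambda^6+O(\lambda^8)\ ,\qquad c_3=12A_2\lambda^6+O(\lambda^8)\ ,\qquad c_4=24A_2\lambda^6+O(\lambda^8)\ ,
\end{equation}
with $A_2>0$. At $E=\pm1$, (\ref{anomaly}) adds $\frac2{81}C(C-2)(C-6)\lambda^6$ to (\ref{six}), and $c_2-2c_1\simeq\frac{130}{81}\lambda^6$. Thus for Gaussian disorder SPS fails at exactly sixth order at every energy $0<|E|<2$. For general disorder, (\ref{general}) shows that each pair of cumulants brings in a new parameter $\kappa_{2m}$. These statements concern growth rates: $c_nN$ is guaranteed to exceed the remainder in (\ref{cum}) only when $N\gg1/|c_n|$.

The second term of (\ref{anomaly}) is the anomaly. It cannot be absorbed into the regular terms, which give polynomials in $x$ at each order. If $a\neq0$ it vanishes for at most one $x$. It affects each of $c_1,\dots,c_{2r}$, because all the coefficients of $s,\dots,s^{2r}$ in (\ref{Pi}) are non-zero. For the inverse localization length it is
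\begin{equation}\label{dgamma}
\Delta\gamma=(-1)^{r-1}[(r-1)!]^2\,\mathrm{Re}\!\left(\frac{a^2}{3r-2ix}\right)\lambda^{2d-2}\ .
\end{equation}
When $\kappa_r\neq0$ this is a Lorentzian of height $\kappa_r^2\lambda^{2r-2}/(3r^3)$, a peak for odd $r$ and a dip for even $r$. For Gaussian disorder it has the same shape and sign, and is of exact order $\lambda^{4r-6}$.

For the box and symmetric binary laws the odd cumulants vanish, and the even ones are non-zero multiples of Bernoulli numbers. Then $a\neq0$ by (\ref{aa}) for even $r$ and by (\ref{ab}) for odd $r$. In the latter case the anomaly is of order $\lambda^{2r}$. The anomalies predicted by Derrida and Gardner are thus present at every rational $k/\pi$ for all three of the usual disorder laws, the case $r=2$ being that of Kappus and Wegner. The band centre and the band edges, which we have excluded, are treated in \cite{KW,DG,ST1,ST2}.

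Part of this structure has a continuum counterpart. Texier's first-order formula for stable noise \cite{T1}, taken formally at index $2m$, has the same pairing of consecutive cumulants as (\ref{general}). The suppression of the higher cumulants at high energy is known for white noise \cite{ST1,T2}. The coefficient $A_2$, the poles (\ref{pole}) and the anomalies are specific to the lattice.

Finally, the results show how far the RPA can be trusted. If $\omega$ in (\ref{rec}) is replaced by independent uniform phases, the generating function becomes $\ln(e^K)_{00}$. Since $(Y^3)_{00}=0$ and $(Y^4)_{00}=6C(C-2)$, this gives $c_4\simeq6(\kappa_4+1)\lambda^4$, whereas (\ref{general}) gives $6\kappa_4\lambda^4$. The RPA thus yields the leading terms of the mean and the variance correctly, but it already gives wrong leading terms for the third and fourth cumulants.

\end{document}
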